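# Regularity and blow-up of scalar waves at compactly generated Cauchy horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal regularity of linear scalar waves at a Cauchy horizon whose generators spring from a future incomplete closed null geodesic, as in the standard models of time machines. If one circuit of this geodesic multiplies frequencies by $e^h$ and areas by $e^f$, the critical Sobolev exponent is $1/2+f/(2h)$, and all waves are $C^1$ up to the horizon near the geodesic precisely when $f>2h$. This proves the classical stability criterion which Morris–Thorne–Yurtsever and Hawking derived from geometric optics. For a class of horizons with possibly chaotic generators, we show that the critical exponent is $(1+\alpha)/2$, where $\alpha$ is the escape rate of the generator flow.

## 1. Introduction

We study linear scalar waves at compactly generated Cauchy horizons, which arise when closed timelike curves are created in a bounded region. Let $(M,g)$ be a smooth time-oriented Lorentzian manifold of dimension $n\geq3$ and signature $(+,-,\dots,-)$. We impose no field equations and no symmetry. Let $S\subset M$ be a closed, connected, acausal, smooth spacelike hypersurface without edge, with domain of dependence $D$ and future Cauchy horizon $H$. The horizon is ruled by past inextendible null geodesics, its *generators*. It is *compactly generated* if all generators, followed to the past, enter and remain in a fixed compact set.

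By a *solution* we mean a real function $u\in C^\infty(D)$ with
$$Pu:=(\Box_g+W)u=0,$$
where $W\in C^\infty(M;\mathbb R)$ is fixed. We say that $u$ *is $H^s$ at* $p\in H$ if it agrees on $O\cap D$ with an element of $H^s(O)$, for some neighborhood $O\subset M$ of $p$. Fix a Fréchet space $\mathcal X$ of Cauchy data with $C_c^\infty(S)^2\subset\mathcal X\subset C^\infty(S)^2$, the second inclusion being continuous. A property is *generic* if it holds on a residual subset of $\mathcal X$.

An *imprisoned generator* is an inextendible null geodesic contained in a compact subset of $H$. Suppose that there is just one, a closed geodesic $\gamma$, called the *fountain*. After one future directed circuit, its affine tangent is multiplied by a factor $e^h$. One always has $h\geq0$ [Ha], and $h>0$ means that $\gamma$ is future incomplete. Put
$$f=\sum_{|\lambda|>1}\log|\lambda|,$$
where $\lambda$ runs over the eigenvalues, with multiplicity, of the linearized return map of $\gamma$ on the space of light rays. We call $\gamma$ *hyperbolic* if no eigenvalue has modulus $1$.

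**Theorem 1.1.** *Suppose that $H$ is compactly generated, and that its only imprisoned generator is a closed geodesic $\gamma$ with $h>0$. Then $H$ is smooth near $\gamma$, and the following holds with $s_*=\frac12+\frac f{2h}$.*

1. *For $s<s_*$, every solution is $H^s$ at every point of $H$. For $s>s_*$, a generic solution is not $H^s$ at any point of $\gamma$. If $\gamma$ is hyperbolic, the latter also holds for $s=s_*$.*
2. *Let $k\geq0$ be an integer. If $f>2kh$, every solution is $C^k$ up to $H$ near $\gamma$. If $f\leq2kh$, a generic solution is not. If $f<2kh$, its $k$-th derivative in a null direction transversal to $H$ is unbounded in every neighborhood of $\gamma$.*

We will see that $e^f$ is the factor by which the area of a pencil of generators grows in one circuit. The stress-energy tensor of every solution is thus bounded near $\gamma$ if the area grows faster than the square of the frequency, and it is generically unbounded if the area grows more slowly. This is the criterion proposed in [MTY, Ha]. Finite local energy only requires $f>h$. Part (1) includes the points where $H$ is not differentiable.

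Chruściel and Isenberg [CI] showed that the imprisoned generators can be chaotic, so that there is no fountain. Our main result, Theorem 2.2, allows for this. There are then two different thresholds: pointwise regularity is governed by the least expansion along any generator, and Sobolev regularity by the rate at which generators escape from a compact set. When nothing escapes, we obtain:

**Corollary 1.2.** *Suppose that $g$ satisfies the null energy condition, and that $H$ is compact, connected, and has a future incomplete generator. Then every solution is $H^s$ on $H$ for all $s<1/2$ and grows at most logarithmically at $H$. A generic solution is neither $H^{1/2}$ nor continuous up to $H$.*

We do not treat the degenerate case $h=0$, or the solvability of the equation beyond $H$. For general horizons, Theorem 2.2 assumes smoothness near the imprisoned generators and a bound on their rate of contraction. Both properties are automatic in Theorem 1.1 and Corollary 1.2.

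### 1.1. Sketch of the proof

Let $x$ be a defining function of $H$ near the imprisoned generators, and let $t=-\log x$.

*Step 1.* (See §2.1.) The equation takes the form $(\partial_t+V+c)\partial_tu=xRu$. At $x=0$, the vector field $V$ is tangent to the generators and $c$ is half their expansion. The operator $R$ is tangential and of second order, so the right hand side gains a factor $e^{-t}$ but loses two derivatives.

*Step 2.* (See §3.1.) A commuted energy estimate shows that $u$ grows at most exponentially in $t$, and that each tangential derivative costs only a factor $e^{\delta t}$ with $\delta<1/2$. The right hand side therefore carries a net gain $e^{-(1-2\delta)t}$.

*Step 3.* (See §3.2.) For large $N$, the function $x^N\partial_x^Nu$ solves a transport equation along the generators, up to errors with this gain. Finitely many integrations improve the crude bound to the amplitude predicted by geometric optics. The resulting estimate is pointwise, so its $L^2$ norm only counts those generators which have not yet escaped.

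*Step 4.* (See §§2.2–2.4.) We convert this estimate into Sobolev regularity and propagate it over all of $H$. Data posed close to $H$ produce solutions which attain the bound.

For a fountain, the smoothness of $H$ required in Step 1 comes from the center-unstable manifold theorem; see Appendix A.

### 1.2. Motivation and previous work

A light ray spiraling toward an incomplete closed null geodesic is blue-shifted without bound. Morris, Thorne and Yurtsever [MTY] observed that the defocusing caused by a wormhole can outweigh this effect, and Hawking [Ha] described the competition for a general fountain. Friedman and Morris [FM] formalized it as *optical stability*. The reviews [Fr, §V] and [FH, §III.B] present these arguments, all of which are made in the geometric optics approximation. To our knowledge, the criterion had not been proved for the wave equation. The existence theorems of [FM] and Bachelot [Ba] for stationary time machines concern spacetimes in which closed timelike curves are present at all times. Quantum fields are singular at every compactly generated Cauchy horizon by a theorem of Kay, Radzikowski and Wald [KRW].

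Waves near compact Cauchy horizons were studied in the presence of symmetry by Moncrief [Mo], Rauch and Rendall [RR], and Ringström [Ri]. Petersen [Pe] proved energy estimates near totally geodesic compact horizons without symmetry, and used them to construct smooth solutions from data on the horizon. At the Cauchy horizon of a cosmological black hole, Hintz and Vasy [HV] obtained Sobolev regularity below $1/2$ plus the ratio of the exterior decay rate to the surface gravity. In our setting, half the escape rate replaces that ratio.

Several ingredients of the proof have precedents. The threshold $1/2$ is that of the radial point estimates of Vasy [Va], and the commutation in §3.1 is modeled on the red-shift commutation of Dafermos and Rodnianski [DR]. Regularity along an unstable manifold is used to turn expansion into decay by Nonnenmacher and Zworski [NZ] and Dyatlov [Dy]. The advantage of sup norms over $L^2$ norms at radial sets is exploited by Guedes Bonthonneau and Lefeuvre [GL]. The support hypersurface argument in Appendix A follows the semiconvexity methods of [CDGH].

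## 2. Setup and proof of the main theorem

We use the following standard facts; see [HE, Chapter 6] and [ON, Chapter 14].

- **(C1)** $D$ is open and globally hyperbolic. $H\subset I^+(S)$ is a closed achronal Lipschitz hypersurface, and $D$ is locally its past side.
- **(C2)** Each point of $H$ is the future endpoint of a generator. Limits of generators are generators. The generator through an interior point of a generator is unique.
- **(C3)** If $K\subset D$ is compact, then $J^-(K)\cap J^+(S)$ is a compact subset of $D$.

**Definition 2.1.** A *core* of $H$ is a nonempty compact set $U\subset H$ with the following properties.

1. $H$ is smooth near $U$, and $U$ is a domain with smooth, possibly empty, boundary. Every generator enters $U$ in the past. Generators cross $\partial U$ transversally, leaving $U$ toward the future.
2. Near $U$ there is a smooth future directed null vector field $L$ on $H$, tangent to $H$, with $\nabla_LL=-\kappa L$ and $\kappa>0$.
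3. The flow $\varphi_t$ of $X=L/\kappa$ satisfies $\|d\varphi_{-t}\|\leq Ce^{\delta_0t}$ on $U$ for $t\geq0$, with some $\delta_0<1/2$.

With this normalization, affine tangents are blue-shifted by $e^t$ relative to $L$ in time $t$. Let $\theta$ be the expansion of $L$. Let $\nu$ be the density on $H$ whose contraction with $X$ is the area element of cross sections, so that $\mathcal L_X\nu=2c_0\nu$ with $c_0=\theta/(2\kappa)$. For $t\geq0$ and $y\in U$, define
$$m(t,y)=\exp\Big(-\int_0^tc_0(\varphi_{-t'}y)\,dt'\Big),\qquad A(t)=\int_Um(t,y)^2\,d\nu=\nu(\varphi_{-t}U).$$
Thus $m$ is the geometric optics amplitude, and $A(t)$ is the volume of the set of points which stay in $U$ for time $t$. Put
$$\alpha=\liminf_{t\to\infty}\frac{-\log A(t)}t,\qquad\beta=\lim_{t\to\infty}\frac{-\log\sup_Um(t,\cdot)}t.$$
Since $\sup_Um(t,\cdot)$ is submultiplicative in $t$, the limit exists, and
$$\sup_Um(t,\cdot)\geq e^{-\beta t}.\tag{2.1}$$

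Let $U'=\varphi_\epsilon(U)$ for a small $\epsilon>0$. Choose a defining function $x$ of $H$ near $U'$ with $\nabla x=-L$ on $H$; then $x>0$ in $D$. Choose a future directed null vector field $\underline L$ near $U'$ with $\underline Lx=-1$. Its flow gives a collar $[0,x_0]_x\times U'_y$, with $x_0<1$, in which $\underline L=-\partial_x$.

**Theorem 2.2.** *Suppose that $H$ has a core $U$.*

1. *Let $s\in\mathbb R$. If*
$$\int_0^\infty e^{(2s-1)t}A(t)\,dt<\infty,\tag{2.2}$$
*then every solution is $H^s$ at every point of $H$. Otherwise, a generic solution fails to be $H^s$ along a whole generator.*
2. *Let $k\geq0$ be an integer. If $\beta>k$, every solution extends to $C^k([0,x_0]\times U)$. If $\beta\leq k$, then for a generic solution $\partial_x^ku$ has no continuous extension to $[0,x_0]\times U$. If $\beta<k$, it is generically unbounded.*

*In each of the negative statements, the failure occurs for some compactly supported data.*

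As $A$ is nonincreasing, (2.2) holds for $s<(1+\alpha)/2$ and fails for $s>(1+\alpha)/2$.

*Remark 2.3.* Examples in the spirit of [CI] are given by the dual metrics $x\xi^2-\xi X(\eta)-a(\eta,\eta)$ on $\mathbb R_x\times Y$, with $S=\{x=1\}$. Here $a\geq0$ has corank one and $a+X\otimes X>0$.

For $Y=(\mathbb R/h\mathbb Z)_v\times\mathbb R_z^{n-2}$, $X=\partial_v+\lambda z\cdot\partial_z$ with $\lambda>0$, and $a=\sum\partial_{z_i}\otimes\partial_{z_i}$, one obtains a fountain with $\beta=(n-2)\lambda/2$. In this case $\Box_gx^\beta=0$.

If $Y$ is closed, any nowhere vanishing $X$ satisfies Definition 2.1 after multiplication by a small constant. Then $\alpha=0$, whereas $\beta<0$ if $X$ has a hyperbolic attracting closed orbit. Thus $\alpha/2$ and $\beta$ can differ.

We prove Theorem 2.2 in §§2.1–2.4.

### 2.1. The equation near the core

Let $G$ be the dual metric and write $G(dx,dx)=qx$. On $H$ we have $\nabla_LL=\frac12\nabla(qx)=-\frac q2L$, so $q=2\kappa$ there. For small $x_0$ we thus have $q>0$ and
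$$G(\xi\,dx+\eta,\xi\,dx+\eta)=q\big(x\xi^2-\xi V(\eta)-a(\eta,\eta)\big).$$
Here $V$ and $a$ are tangential, smooth up to $x=0$, and $V|_{x=0}=X$. Since $\partial_x$ is null, $a$ is nonnegative with kernel spanned by $g(\underline L,\cdot)$. This covector does not annihilate $V$, because $\underline Lx\neq0$. Hence
$$a\geq0,\qquad a+V\otimes V>0.\tag{2.3}$$

Write the volume density as $|dx|\,\nu'_x$. As $g(L,\underline L)=1$, the contraction of $\nu_0'$ with $L$ is the area element, so $\operatorname{div}_{\nu_0'}L=\theta$. The divergence form of $\Box_g$ now shows that its coefficient of $\partial_x$ at $x=0$ is $q-\theta$. Thus $Pu=0$ reads
$$x\partial_x^2u+(1-V-c)\partial_xu=Ru,\qquad c|_{x=0}=c_0.\tag{2.4}$$
The operator $R$ is tangential, with second order coefficients $a$, and all coefficients are smooth up to $x=0$. With $t=-\log x$ and $t_0=-\log x_0$, this becomes
$$(\partial_t+V+c)\partial_tu=xRu.\tag{2.5}$$

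Choose $\rho\in C^\infty(U')$ with $U=\{\rho\leq0\}$, $\partial U=\{\rho=0\}$, and $X\rho>0$ on $\partial U$. Put
$$\Omega=\{0<x\leq x_0,\ \rho\leq\ell x\},\qquad\Sigma_{t_1}=\Omega\cap\{t=t_1\}.$$
Taking $\ell$ large and then $x_0$ small, we arrange that
$$V\rho>0,\qquad\ell x(\ell x+V\rho)>x\,a(d\rho,d\rho)\quad\text{on }\{\rho=\ell x\}.\tag{2.6}$$
Then $d(\rho-\ell x)$ is timelike on this lateral boundary, and future directed causal curves cross it outward. Such curves in $D$ can therefore enter $\Omega$ only through $\Sigma_{t_0}$. Inside $\Omega$, the function $t$ increases strictly along them.

**Lemma 2.4.** *For large $t_1$, any two smooth functions on $\Sigma_{t_1}$ are the values of $(u,\partial_tu)$ for a solution with compactly supported data on $S$.*

*Proof.* By (C3), $J^-(\Sigma_{t_0})$ is disjoint from $\Sigma_{t_1}$ for large $t_1$. A causal curve with both endpoints on $\Sigma_{t_1}$ lies in $D$ and then avoids $\Sigma_{t_0}$. It must stay in $\Omega$, which contradicts the monotonicity of $t$. So $\Sigma_{t_1}$ is acausal.

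Every compact acausal spacelike hypersurface with boundary in a globally hyperbolic spacetime lies in a spacelike Cauchy hypersurface [BS, Theorem 1.1]. Extend the given functions to compactly supported data on such a hypersurface and solve in $D$. Finite speed of propagation gives compact support on $S$. ∎

Fix $\delta\in(\max(\delta_0,0),1/2)$. There is a Riemannian metric $\sigma$ on $U'$ with
$$\mathcal L_X\sigma\geq-2\delta\sigma.\tag{2.7}$$
Indeed, take any metric $\sigma_0$ and set $\sigma=\int_0^Te^{-2\delta t}\varphi_{-t}^*\sigma_0\,dt$. Then $\mathcal L_X\sigma+2\delta\sigma=\sigma_0-e^{-2\delta T}\varphi_{-T}^*\sigma_0$, which is positive for large $T$. From now on, $\nabla$, $\operatorname{div}$ and $|\cdot|$ refer to $\sigma$.

Fix an integer $N_0>1+\sup_U|c_0|$. The following estimate is proved in §3.

**Proposition 2.5.** *Let $N\geq N_0$, $t_1\geq t_0$, $x_1=e^{-t_1}$ and $\tau=t-t_1$. For a solution $u$, let $\|u\|_l$ be the $C^l$ norm of $(u,\partial_tu)|_{\Sigma_{t_1}}$. For each $k$ there are $C,l$, independent of $u$ and $t_1$, such that on $[t_1,\infty)\times U$,*
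$$x^N|\nabla^k\partial_x^ju|\leq Ce^{k\delta\tau}m(\tau,y)\|u\|_l,\qquad0\leq j\leq N.\tag{2.8}$$
*Moreover, $v_N=x^N\partial_x^Nu$ satisfies*
$$|v_N(t,y)-m(\tau,y)\,v_N(t_1,\varphi_{-\tau}y)|\leq Cx_1\,m(\tau,y)\|u\|_l.\tag{2.9}$$

### 2.2. Regularity near the core

Let $u$ be a solution and $N\geq2N_0$. We claim that on $(0,x_0]\times U$,
$$|\nabla^k\partial_x^ju|\lesssim x^{-N}m(t,y),\qquad j+k\leq N.\tag{2.10}$$
Apply (2.8) with $t_1=t_0$ and with $\max(j,N_0)$ in place of $N$. The claim follows because $\max(j,N_0)+k\delta\leq N$, and $m(t-t_0,y)$ is comparable to $m(t,y)$.

Suppose that $\beta>k$. Choose $\beta'\in(k,k+1)$ with $\beta'<\beta$, and take $N>k$. Then $m\lesssim x^{\beta'}$. Integrating (2.10) repeatedly in $x$, we find that all derivatives of order at most $k+1$ are $O(x^{\beta'-k-1})$. This is integrable at $x=0$, so $u\in C^k([0,x_0]\times U)$.

Suppose next that (2.2) holds. As it always holds for $s<1/2$, we may assume $0<s<N$. Cut off $u$ near an interior point of $U$, obtaining a function $w$ on a half-space $\mathbb R^n_+$, supported in $x<1$. Let $b_j=\|w\|_{H^N(\{x>2^{-j-1}\})}$. By (2.10),
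$$\sum_{j\geq0}2^{-2j(N-s)}b_j^2\lesssim\int_0^{x_0}x^{-2s}A(-\log x)\,dx<\infty.\tag{2.11}$$
Define
$$w^\epsilon(x,y)=\sum_{i=1}^N(-1)^{i+1}\binom Niw(x+i\epsilon,y),\qquad d_j=w^{2^{-j-1}}-w^{2^{-j}}.$$
Then $w=\sum_{j\geq0}d_j$ in $x>0$, and $\|d_j\|_{H^N}\lesssim b_j$. The map $w\mapsto w^\epsilon$ fixes polynomials in $x$ of degree less than $N$. Taylor's formula therefore gives, with $\epsilon=2^{-j}$,
$$|d_j(x,y)|\lesssim\epsilon^{N-1}\int_{x+\epsilon/2}^{x+N\epsilon}|\partial_x^Nw(x',y)|\,dx',$$
and hence $\|d_j\|_{L^2}\lesssim2^{-jN}b_j$. By (2.11) and the $J$-method of real interpolation [BL, §3.2], we conclude that $w\in(L^2,H^N)_{s/N,2}=H^s(\mathbb R^n_+)$. Thus $u$ is $H^s$ at every interior point of $U$.

### 2.3. Propagation along the horizon

The next lemma requires no smoothness of $H$.

**Lemma 2.6.** *Let $Z\subset H$ be the closed set of points at which a solution $u$ is not $H^s$. Every $p\in Z$ is the endpoint of a generator contained in $Z$.*

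*Proof.* Take a small globally hyperbolic neighborhood $O\subset I^+(S)$ of $p$, with a smooth Cauchy time function $t_O$ vanishing at $p$. By (C1) and (C3), the compact set
$$K_\epsilon=J_O^-(p)\cap\{-2\epsilon\leq t_O\leq-\epsilon\}$$
lies in $D\cup H$. We claim that it meets $Z$.

If not, a partition of unity gives $\tilde u\in H^s_c(O)$ which equals $u$ at all points of $D$ near $K_\epsilon$. Let $\chi(t_O)$ be a smooth cutoff, equal to $0$ for $t_O\leq-2\epsilon$ and to $1$ for $t_O\geq-\epsilon$. The retarded solution of $Pw=[P,\chi]\tilde u\in H_c^{s-1}(O)$ lies in $H^s_{\rm loc}(O)$. If $p'\in D$ is close to $p$, then $J_O^-(p')\subset D$, and $w$ and $\chi u$ solve the same retarded problem there. Thus $w=u$ in $D$ near $p$, contrary to $p\in Z$.

Let $q\in Z\cap K_\epsilon$. A generator ending at $q$, followed by a causal curve from $q$ to $p$, must be an unbroken null geodesic, since $H$ is achronal. By (C3) it does not meet $D$, so it is a generator. We have shown that every point of $Z$ is a limit of strictly earlier points of $Z$ lying on its generators.

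The part of this generator before $q$ lies in $Z$. Otherwise, take a point of it outside $Z$ and the first point of $Z$ after it. By (C2) the generator through the latter point is unique, which contradicts the previous statement. Finally, let $\epsilon\to0$ and pass to a limit generator. ∎

Every generator meets the interior of $U$. Together with §2.2, this proves the positive statements of Theorem 2.2.

### 2.4. Construction of singular solutions

If (2.2) fails, then $s\geq1/2$. Fix $N\geq N_0$ with $N>2s$ for part (1), and with $N>k$ for part (2). Given $\psi\in C_c^\infty((1/2,2))$, define for small $\epsilon$
$$\Lambda_\epsilon u(y)=(-1)^N\int\psi^{(N)}(\lambda)u(\epsilon\lambda,y)\,d\lambda=\int\psi(\lambda)\lambda^{-N}(x^N\partial_x^Nu)(\epsilon\lambda,y)\,d\lambda.$$
Regularity of $u$ forces these averages to be small:

- **(a)** If $u$ is $H^s$ at every point of $U$, then $\epsilon^{-2s}\|\Lambda_\epsilon u\|_{L^2(U)}^2$ is integrable near $\epsilon=0$.
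- **(b)** If $\partial_x^ku$ is bounded on $(0,x_0]\times U$, then $\sup_U|\Lambda_\epsilon u|=O(\epsilon^k)$.
- **(c)** If $\partial_x^ku$ extends continuously to $[0,x_0]\times U$, then $\sup_U|\Lambda_\epsilon u|=o(\epsilon^k)$.

Statements (b) and (c) follow from $k$ integrations by parts and $\int\psi^{(N-k)}=0$. For (a), take a localized $H^s$ extension of $u$ and its Fourier transform $\hat u$ in $x$. The function $\Phi=|\widehat{\psi^{(N)}}|$ decays rapidly and is $O(|\xi|^N)$ at $0$. By Cauchy–Schwarz,
$$|\Lambda_\epsilon u(y)|^2\lesssim\epsilon^{-1}\int\Phi(\epsilon\xi)|\hat u(\xi,y)|^2\,d\xi.$$
Now use $\int_0^\infty\epsilon^{-2s-1}\Phi(\epsilon\xi)\,d\epsilon=C|\xi|^{2s}$.

We next construct solutions with large averages. The operator
$$Q=(-1)^N\prod_{j=1}^{N-1}(j-X-c_0)$$
has principal part $\pm X^{N-1}$, and $X$ vanishes nowhere. By compactness, there are finitely many $w_i\in C^\infty(U')$ with $\sum|Qw_i|^2\geq1$ on $U$. Let $u_i$ be a solution with data $(0,w_i)$ on $\Sigma_{t_1}$, as in Lemma 2.4.

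We have $x^N\partial_x^N=(-1)^N\partial_t(\partial_t+1)\cdots(\partial_t+N-1)$. Repeated use of (2.5) therefore gives $x^N\partial_x^Nu_i=Qw_i+O(x_1)$ at $t=t_1$. By (2.9),
$$x^N\partial_x^Nu_i=m(\tau,y)\big((Qw_i)(\varphi_{-\tau}y)+O(x_1)\big),$$
uniformly in $\tau\geq0$, $y\in U$ and $t_1$.

Choose $\psi\geq0$ supported in $[1-\eta,1+\eta]$, with $\int\psi(\lambda)\lambda^{-N}d\lambda=1$. In the integral defining $\Lambda_\epsilon$, the variable $\tau$ differs from $\tau_\epsilon=-\log\epsilon-t_1$ by $O(\eta)$. Hence
$$\Lambda_\epsilon u_i(y)=m(\tau_\epsilon,y)\big((Qw_i)(\varphi_{-\tau_\epsilon}y)+O(\eta+x_1)\big).$$
Fixing $\eta$ and $x_1$ small, we obtain for all small $\epsilon$ and all $y\in U$
$$\sum_i|\Lambda_\epsilon u_i(y)|^2\gtrsim m(-\log\epsilon,y)^2.\tag{2.12}$$

If (2.2) fails, (2.12) shows that some $u_i$ violates the conclusion of (a). By (2.1), some $u_i$ violates the conclusion of (b) if $\beta<k$, and that of (c) if $\beta\leq k$.

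Each of the three conclusions defines a Borel linear subspace of $\mathcal X$, since $\Lambda_\epsilon u\in C^0(U)$ depends continuously on $\epsilon$ and on the data. A proper Borel subspace of a Fréchet space is meagre, by Pettis's theorem [Ke, Theorem 9.9]. In view of Lemma 2.6, this completes the proof of Theorem 2.2. ∎

### 2.5. Fountains and compact horizons

The proof of the following geometric statement is deferred to Appendix A.

**Lemma 2.7.** *Under the assumptions of Theorem 1.1, $\gamma$ has arbitrarily small neighborhoods in $H$ which are cores. On each of them,*
$$\log m(t,y)=-\frac f{2h}\,t+o(t)$$
*uniformly in $y$. If $\gamma$ is hyperbolic, the error is $O(1)$.*

*Proof of Theorem 1.1.* The lemma gives $\beta=f/(2h)$ and $\alpha=f/h$. In the hyperbolic case, $A(t)$ is comparable to $e^{-\alpha t}$, so (2.2) fails at $s=s_*$. Apply Theorem 2.2 to a sequence of cores shrinking to $\gamma$. If the singular set $Z$ contains a generator, then it meets $\gamma$, since it is closed. By Lemma 2.6 and (C2), it then contains $\gamma$. ∎

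*Proof of Corollary 1.2.* Under the null energy condition, a compact Cauchy horizon is smooth and totally geodesic [La, Mi]. If it is connected, it admits a generator field $L$ with constant $\kappa$ [HM]. Future incompleteness gives $\kappa>0$.

As $H$ is totally geodesic, $d\varphi_{-t}$ acts isometrically on $TH/\mathbb RX$, and it preserves $X$. Its norm is therefore $O(1+t)$. So $U=H$ is a core, with $m\equiv1$ and $A$ constant. Theorem 2.2 applies, and integrating (2.10) in $x$ gives $|u|\lesssim|\log x|$. ∎

## 3. Pointwise estimates at the horizon

We now prove Proposition 2.5. All constants in this section are independent of $u$ and $t_1$.

On covariant $k$-tensors, $B_k=\mathcal L_X-\nabla_X$ is an endomorphism of norm at most $Ck$. Computing $X|T|^2$ once with $\nabla_X$ and once with $\mathcal L_X$, we deduce from (2.7) that
$$-\langle B_kT,T\rangle\leq k\delta|T|^2.\tag{3.1}$$
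The commutator of $\mathcal L_X$ and $\nabla$ has order zero. For a function $v$, we thus have
$$\nabla^k(Xv)=(\nabla_X+B_k)\nabla^kv+O_k\Big(\sum_{j<k}|\nabla^jv|\Big).\tag{3.2}$$

### 3.1. Commuted energy estimates

**Lemma 3.1.** *For each $j$ there is $b_j\in\mathbb R$ with the following property. For each $k$ there are $C,l$ such that on $[t_1,\infty)\times U$,*
$$|\nabla^k\partial_t^ju|\leq Ce^{(b_j+k\delta)\tau}\|u\|_l.$$

The point is that $b_j$ does not depend on $k$. In the proof, constants depend on $k$ only when this is indicated.

*Proof.* Put
$$T=\nabla^ku,\qquad p=\partial_tT,\qquad r=p+\nabla_VT,\qquad\omega=x\,a(\nabla T,\nabla T).$$
Apply $\nabla^k$ to (2.5). Since $V-X$ and $\partial_tV$ are $O(x)$ together with their tangential derivatives, (3.2) gives
$$(\partial_t+\nabla_V)p-x\operatorname{div}(a\nabla T)=-(B_k+c)p+F,$$
$$\partial_tr-x\operatorname{div}(a\nabla T)=-(B_k+c)p+F',$$
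where
$$|F|+|F'|\leq C_k\Big(x|p|+\sum_{j<k}|\partial_t\nabla^ju|+x\sum_{j\leq k+1}|\nabla^ju|\Big).$$
Pairing these equations with $2p$ and $2r$, respectively, yields
$$\partial_t(|p|^2+\omega)+\operatorname{div}\big(|p|^2V-2x\langle a\nabla T,p\rangle\big)=2\langle F-B_kp,p\rangle+O(|p|^2+x|\nabla T|^2),\tag{3.3}$$
$$\begin{aligned}\partial_t(|r|^2+\omega)+\operatorname{div}\big(\omega V-2x\langle a\nabla T,r\rangle\big)={}&2\langle F'-B_kp,r\rangle+O(|p||r|+x|\nabla T|^2)\\&+O_k(x|T||\nabla T|).\end{aligned}\tag{3.4}$$
The last term comes from the curvature of $\sigma$ and is absent for $k=0$.

The outward conormal of the lateral boundary of $\Omega$ is $\ell x\,dt+d\rho$. The fluxes of the two currents through it are
$$(\ell x+V\rho)|p|^2+\ell x\,\omega-2x\langle a(d\rho,\nabla T),p\rangle,$$
$$\ell x|r|^2+(\ell x+V\rho)\,\omega-2x\langle a(d\rho,\nabla T),r\rangle.$$
Both are nonnegative by (2.6) and the inequality $x^2|a(d\rho,\nabla T)|^2\leq x\,a(d\rho,d\rho)\,\omega$.

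Let $\eta_k=(1+k)^{-2}$ and
$$e_k=|p|^2+\omega+\eta_k(|r|^2+\omega).$$
For $k=0$ we add $u^2$ to $e_0$. This term has nonnegative flux and satisfies $\partial_tu^2\leq e_0$. By (2.3) and $\nabla_VT=r-p$,
$$x|\nabla T|^2\leq C(\omega+x|r-p|^2)\leq(C+C_kx)\,e_k.$$
It follows that $|F|+|F'|\leq C_k\big(x^{1/2}e_k^{1/2}+\sum_{j<k}e_j^{1/2}\big)$, and that the curvature term is at most $e_k+C_ke_{k-1}$.

By (3.1), the term $-2\langle B_kp,p\rangle$ is at most $2k\delta e_k$. By the choice of $\eta_k$,
$$\eta_k|\langle B_kp,r\rangle|\leq Ck\eta_k|p||r|\leq Ce_k.$$
Add $\eta_k$ times (3.4) to (3.3) and integrate over $\Sigma_t$. For $E_k(t)=\int_{\Sigma_t}e_k$, we obtain
$$E_k'\leq\big(2k\delta+C_*+C_ke^{-t/2}\big)E_k+C_k\sum_{j<k}E_j,$$
with $C_*$ independent of $k$. Since $\delta>0$, Grönwall's inequality and induction on $k$ give
$$E_k(t)\leq C_ke^{(C_*+2k\delta)\tau}\|u\|_{k+1}^2.$$

Sobolev embedding on $U$ costs at most $n$ tangential derivatives, and proves the lemma for $j=1$. The case $j=0$ follows by integration in $t$. The cases $j\geq2$ follow inductively from (2.5), each step costing at most two tangential derivatives. ∎

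### 3.2. Transport equations and proof of the estimate

Let $v$ be a function on $[t_1,\infty)\times U$ depending linearly on $u$. We say that $v$ has *order* $b$ if for each $k$ there are $C,l$ with
$$|\nabla^kv|\leq Ce^{(b+k\delta)\tau}m(\tau,y)\|u\|_l.$$

**Lemma 3.2.** *Suppose that $v$ has some order, and let $N\geq N_0$.*

1. *If $(\partial_t+X+c_0)v$ has order $b\neq0$, then $v$ has order $b_+=\max(b,0)$.*
2. *If $(\partial_t+N-1)v$ has order $b\geq0$, then $v$ has order $b$.*

*Proof.* We suppress the norms of the data. By assumption, each $\nabla^kv$ is bounded at $\tau=0$.

For (1), note that $(\partial_\tau+X+c_0)m=0$. By (3.1) and (3.2), the quantities $z_k=|\nabla^kv|/m$ satisfy
$$\frac{dz_k}{d\tau}\leq k\delta z_k+C_k\sum_{j<k}z_j+C_ke^{(b+k\delta)\tau}$$
almost everywhere along the integral curves of $\partial_t+X$. Followed backward, these curves stay over $U$. Inductively,
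$$e^{-k\delta\tau}z_k\leq C_k\Big(1+\int_0^\tau\big(e^{(b_+-\delta)\tau'}+e^{b\tau'}\big)\,d\tau'\Big)\leq C_k'e^{b_+\tau}.$$

For (2), apply $\nabla^k$ and integrate at fixed $y$. With $c_*=\sup_U|c_0|$, we have $m(\tau',y)\leq e^{c_*(\tau-\tau')}m(\tau,y)$ for $0\leq\tau'\leq\tau$. Since $N-1>c_*$, the kernel $e^{-(N-1)(\tau-\tau')}$ remains integrable after multiplication by this factor. ∎

*Proof of Proposition 2.5.* Put $v_N=x^N\partial_x^Nu$, and $v_j=x^{N-1}\partial_x^ju$ for $0\leq j<N$. By definition,
$$(\partial_t+N-1)v_{N-1}=-v_N,\qquad(\partial_t+N-1)v_j=-xv_{j+1}\quad(j\leq N-2).\tag{3.5}$$
Applying $\partial_x^{N-1}$ to (2.4) expresses $(x\partial_x+N-V-c)\partial_x^Nu$ through tangential derivatives of order at most two of the functions $\partial_x^ju$, $j<N$. Multiply by $x^N$, and use that $V+c-X-c_0$ vanishes at $x=0$. This gives
$$(\partial_t+X+c_0)v_N=x\sum_{j=0}^NR_jv_j,\tag{3.6}$$
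where the $R_j$ are tangential operators of order at most two, with coefficients smooth up to $x=0$.

By Lemma 3.1 and $m\geq e^{-c_*\tau}$, all $v_j$ have some order $b>0$. We may take $b$ not to be an integer multiple of $1-2\delta$.

Suppose that $v_N$ has order $b\geq0$. By (3.5) and Lemma 3.2(2), so do $v_{N-1},\dots,v_0$. Since $x=x_1e^{-\tau}$, the right hand side of (3.6) is $x_1$ times a function of order $b-(1-2\delta)$. By Lemma 3.2(1), $v_N$ has order $\max(b-(1-2\delta),0)$.

As $\delta<1/2$, finitely many repetitions show that all $v_j$ have order $0$. This proves (2.8). It also shows that
$$\big|(\partial_t+X)(v_N/m)\big|\leq Cx_1e^{-(1-2\delta)\tau}\|u\|_l.$$
Integration along the flow gives (2.9). ∎

## Appendix A. Proof of Lemma 2.7

Let $\pi\colon\mathcal N\to M$ be the bundle of future null directions. Let $\psi_t$ be the null geodesic flow on $\mathcal N$, parametrized by arc length for a complete Riemannian metric on $M$. By (C2), the set $\hat H\subset\mathcal N$ of directions of generators is closed and backward invariant. Over $p\in\gamma$ it has exactly one point $\hat p$. Consequently, all points of $\hat H$ over points near $p$ are near $\hat p$. Denote the lift of $\gamma$ by $\hat\gamma$.

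*Step 1: Backward stability.* The backward limit set of a point of $\hat H$ is nonempty, compact and invariant. It consists of imprisoned generators, so it equals $\hat\gamma$.

Moreover, backward orbits in $\hat H$ which start near $\hat\gamma$ stay near $\hat\gamma$. Otherwise there are a compact neighborhood $\mathcal O$ of $\hat\gamma$ and points of $\hat H$ tending to $\hat\gamma$ whose backward orbits reach $\partial\mathcal O$. The first hitting times tend to infinity. A limit of the hitting points therefore has its entire forward orbit in $\hat H\cap\mathcal O$. It lies on an imprisoned generator other than $\gamma$, a contradiction.

*Step 2: The return map.* Take a small spacelike hypersurface $S'$ through $p\in\gamma$. The return map on null covectors over $S'$ is homogeneous and preserves the canonical one-form. It multiplies the covector of $\gamma$ by $e^h$. The induced map $\Psi$ on $\mathcal N|_{S'}\cong S^*S'$ thus multiplies the contact form $\vartheta$ by a function equal to $e^{-h}$ at $\hat p$.

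Let $E$ be the sum of the generalized eigenspaces of $d\Psi(\hat p)$ with $|\lambda|\geq1$. On $E$, the powers $d\Psi^{-j}$ grow at most polynomially. Since $h>0$, letting $j\to\infty$ in
$$\vartheta(v)=e^{-jh}\vartheta(d\Psi^{-j}v)$$
shows that $E\subset\ker\vartheta$. The same argument, applied to $d\vartheta|_{\ker\vartheta}$, shows that $E$ is isotropic. Hence $\dim E\leq n-2$.

For each finite $k\geq1$, the center-unstable manifold theorem [Sh, Theorem III.7] provides a $C^k$ submanifold through $\hat p$, tangent to $E$. It contains every point whose backward $\Psi$-orbit stays sufficiently close to $\hat p$. Let $\mathcal W$ be its flow-out over a short time interval around one period. This is a $C^k$ submanifold of $\mathcal N$ of dimension $\dim E+1\leq n-1$. By Step 1, it contains $\hat H$ near $\hat p$.

*Step 3: Smoothness of $H$.* In coordinates centered at $p$, write $H$ as a graph $\{z^0=F(z)\}$, where $\partial_{z^0}$ is future timelike. Consider a generator ending over a small $z$, and let $\zeta$ be the slope of its orthogonal hyperplane. By achronality, $H$ lies below the future light cone of the point a fixed distance earlier on this generator. Thus
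$$F(z')\leq F(z)+\zeta\cdot(z'-z)+C|z'-z|^2,$$
with $C$ uniform. At $p$ we can also use the past light cone of a later point of $\gamma$. If $\zeta_0$ is the slope for $\gamma$, this gives $|F(z')-\zeta_0\cdot z'|\leq C|z'|^2$. In particular, $H$ has a tangent hyperplane at $p$. Combining these inequalities for $|z'-z|=|z|$, we find
$$|\zeta-\zeta_0|\leq C'|z|.$$

Now approach $p$ within $H$ along any tangent direction, and lift the points to $\hat H\subset\mathcal W$. By the last estimate, the difference quotients of the lifts are bounded. Passing to limits shows that $d\pi(T_{\hat p}\mathcal W)\supset T_pH$. Hence $\dim E=n-2$, and $\pi|_{\mathcal W}$ is an embedding near $\hat p$. Its image contains $H$ near $p$, and equals it by invariance of domain.

Thus, for each $k$, some neighborhood of $\hat\gamma$ in $\hat H$ is a $C^k$ submanifold, which $\pi$ embeds onto a neighborhood of $\gamma$ in $H$. Fix this neighborhood for $k=1$. By Step 1, each of its points flows backward into the neighborhood for any given $k$. Since $\psi_{-t}$ is a smooth diffeomorphism mapping $\hat H$ into itself, invariance of domain shows that $\hat H$ is $C^k$ at that point. So $H$ is smooth near $\gamma$.

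*Step 4: The cores.* By Step 1, $\gamma$ is asymptotically stable for the backward generator flow on $H$. It therefore has a smooth strict Lyapunov function [Wi]. Small sublevel sets $U$ of this function satisfy Definition 2.1(1).

Parametrize $\gamma$ with period $h$ so that its affine tangent is $e^tL$, and extend $L$ to a smooth generator field. Then $\kappa=1$ on $\gamma$, so (2) holds for small $U$.

The linearized return map of the generator flow is conjugate to $d\Psi|_E$. Hence $\|d\varphi_{-t}\|$ grows at most polynomially on $\gamma$. For a large $T$ and small $U$, we have $\|d\varphi_{-T}\|\leq e^{T/4}$ on $U$. Iteration gives (3) with $\delta_0=1/4$.

Finally, $|\det d\Psi|_E|=e^f$, so the integral of $2c_0$ over one period of $\gamma$ equals $f$. Solving an ordinary differential equation on $\gamma$ and extending, we can write
$$c_0=\frac f{2h}+Xw+w',$$
with $w,w'$ smooth and $w'|_\gamma=0$. The sets $\varphi_{-t}U$ decrease to $\gamma$, so $w'(\varphi_{-t}y)\to0$ uniformly on $U$. If $\gamma$ is hyperbolic, the convergence is exponential. Integrating in $t$ proves the lemma. ∎
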